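\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\title{The number of trees in minimal spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ff}{\mathfrak{F}_{\mathrm f}}
\newcommand{\Fw}{\mathfrak{F}_{\mathrm w}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Lyons, Peres and Schramm asked whether a minimal spanning forest of a transitive graph must have either one tree or infinitely many. For the free forest, Tim\'ar proved this on unimodular graphs with a nonuniqueness phase. Here the unimodularity assumption is removed, which settles the question for every nonunimodular quasi-transitive graph, and a criterion for connectedness is given. The dichotomy is also shown to fail for unimodular random graphs: for each $k\geq2$ there is such a graph, of bounded degree, on which the free and wired forests coincide and have exactly $k$ trees, and these trees are not indistinguishable.
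\end{abstract}

\section{Introduction and definitions}

\subsection{The model: minimal spanning forests, clusters and invasion}
\label{ModelSection}

Let $G=(V,E)$ be an infinite, connected, locally finite graph. Give its edges independent Uniform$[0,1]$ labels $U(e)$. We work throughout on the almost sure event that the labels are distinct. The subgraph $G[p]$ with vertex set $V$ and edge set $\{e:U(e)<p\}$ is Bernoulli percolation with parameter $p$, and its components are called \emph{clusters}.

The \emph{free minimal spanning forest} $\Ff$ consists of the edges $e$ whose endpoints are not joined by a path of edges with labels smaller than $U(e)$.

The \emph{invasion tree} $I(x)$ of a vertex $x$ is grown from $\{x\}$ by repeatedly adding the edge of least label that joins the current tree to a new vertex. The \emph{wired minimal spanning forest} is $\Fw=\bigcup_{x}I(x)$. Both $\Fw$ and $\Ff$ are spanning forests all of whose trees are infinite, and $\Fw\subseteq\Ff$. Moreover,
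\begin{equation}
\label{SameTree}
\text{$x$ and $y$ lie in the same tree of $\Fw$}\quad\Longleftrightarrow\quad I(x)\cap I(y)\neq\emptyset .
\end{equation}
For these facts see \cite[section 3, Propositions 3.3 and 3.4]{LPS}. Two further properties follow directly from the invasion rule.
\begin{itemize}
\item[(I1)] Once an invasion has reached an infinite cluster of $G[p]$, every edge that it adds has label less than $p$.
\item[(I2)] An invasion started in a finite cluster $K$ of $G[p]$ begins by building a spanning tree of $K$. In particular $K$ is spanned by a subtree of $\Fw$.
\end{itemize}

This paper concerns the number of trees in the two forests. We compare the trees with the clusters of $G[p]$, and call a cluster \emph{split} if it meets more than one tree of $\Ff$. The main observation is that edges with higher labels can never reunite the parts of a split cluster, and that each split cluster contributes an additional tree. Finitely many trees therefore allow only finitely many split clusters. Below the uniqueness threshold, this turns out to mean that there are none.

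\subsection{Known results}

The forests agree on $\Z^d$, where they were studied by Alexander \cite{Alexander}. Their number of trees determines the number of ground states in the highly disordered spin glass of Newman and Stein \cite{NewmanStein}. There is a single tree for $d=2$ \cite{AM}, and a recent preprint \cite{HighDim} shows that there are infinitely many in high dimensions.

The theory on general graphs is due to Lyons, Peres and Schramm \cite{LPS}. They gave a nontransitive graph on which $\Ff$ has exactly two trees \cite[Example 6.1]{LPS}, and asked whether, in the transitive setting, the number of trees must be $1$ or $\infty$ \cite[Question 6.7]{LPS}. They also conjectured that the trees are indistinguishable on unimodular transitive graphs \cite[Conjecture 6.11]{LPS}. On a quasi-transitive graph they showed that $\Ff\neq\Fw$ exactly when $p_c<p_u$, and that in this case each tree of $\Ff$ meets exactly one infinite cluster of $G[p_u]$ \cite[Propositions 3.6 and 3.13]{LPS}.

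The closest earlier work is that of Tim\'ar \cite{Timar06,Timar18}. He proved that $\Ff$ has one or infinitely many trees when $G$ is \emph{unimodular} and $\Ff\neq\Fw$. Under the same assumptions the trees are indistinguishable \cite{CI,Timar18}. The proofs in \cite{Timar18} rest on the mass-transport principle. They apply to all unimodular random graphs with $\Ff\neq\Fw$, but not to nonunimodular transitive graphs such as the grandparent graph or the non-symmetric Diestel--Leader graphs.

Two cases were thus left open: graphs that are not unimodular, and graphs on which the two forests coincide. We settle the first. In the second, we show that both conclusions fail for unimodular random graphs. This differs from the uniform spanning forests, whose trees are indistinguishable in that generality in the wired as well as the free case \cite{HN}.

\subsection{Summary of notation}

Graph distance is denoted $d(x,y)$. A \emph{ray} is an infinite self-avoiding path. We write $\tau_p(x,y)$ for the probability that $x$ and $y$ lie in the same cluster of $G[p]$. The thresholds $p_c$ and $p_u$ are the infima of those $p$ for which $G[p]$ a.s.\ has, respectively, an infinite cluster and a unique infinite cluster.

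A graph is \emph{quasi-transitive} if $\Aut(G)$ has finitely many orbits on $V$. Such a graph is called \emph{unimodular} if $\Aut(G)$ is a unimodular group.

A random rooted graph $(G,o)$ is \emph{unimodular} if
\begin{equation}
\label{MTP}
\E\sum_{x\in V}f(G,o,x)=\E\sum_{x\in V}f(G,x,o)
\end{equation}
for all nonnegative Borel functions $f$ that are invariant under isomorphism. Local limits of uniformly rooted finite graphs are unimodular, and \eqref{MTP} remains valid when $f$ also depends on the i.i.d.\ labels; see \cite{AL}.

The trees of a forest $\mathfrak F$ are \emph{indistinguishable} if every Borel property of $(G,\mathfrak F,x)$ that is invariant under isomorphism, and under moving $x$ within its tree, a.s.\ holds for all of the trees or for none.

\section{Main results}

\subsection{One tree or infinitely many}

\begin{thm}
\label{DichotomyTheorem}
Let $G$ be quasi-transitive with $p_c<p_u$. Then either $\Ff$ is a.s.\ a single tree, or $\Ff$ a.s.\ has infinitely many trees. The first alternative holds if and only if
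\begin{itemize}
\item[(i)] for every $p<p_u$, a.s.\ no cluster of $G[p]$ is split; and
\item[(ii)] $G[p_u]$ a.s.\ has a unique infinite cluster.
\end{itemize}
The forest $\Fw$ a.s.\ has infinitely many trees.
\end{thm}

The statement about $\Fw$ is standard and is included for completeness.

Hutchcroft \cite{Hutchcroft} proved that $p_c<p_u$ whenever $\Aut(G)$ has a nonunimodular subgroup that acts quasi-transitively. This gives the following answer to \cite[Question 6.7]{LPS}.

\begin{coro}
\label{NonunimodularCorollary}
On every nonunimodular quasi-transitive graph, each of the two minimal spanning forests a.s.\ has either one tree or infinitely many trees.
\end{coro}

The preprint \cite{OpenAI} proves $p_c<p_u$ for all nonamenable quasi-transitive graphs. With that result, Theorem \ref{DichotomyTheorem} covers the whole nonamenable case. None of our proofs depends on it.

\subsection{Finitely many trees on a unimodular random graph}

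Theorem \ref{DichotomyTheorem} says nothing about amenable graphs, where $p_c=p_u$. We do not settle that case; in particular we do not prove the dichotomy for $\Z^d$. The next theorem shows that a proof there must use more about the graph than the mass-transport principle.

\begin{thm}
\label{ExampleTheorem}
For every integer $k\geq2$ there is an infinite connected graph $G$ of maximum degree $4$, and a random vertex $o$, such that $(G,o)$ is unimodular and the following hold a.s.
\begin{itemize}
\item[(a)] $\Ff=\Fw$, and this forest has exactly $k$ trees, each with one end.
\item[(b)] Exactly one of the trees contains a ray with infinitely many vertices that lie on triangles of $G$.
\end{itemize}
In particular, the trees are not indistinguishable.
\end{thm}

Thus the hypothesis $\Ff\neq\Fw$ cannot be dropped from the results of \cite{Timar18} on unimodular random graphs, and neither Question 6.7 nor Conjecture 6.11 of \cite{LPS} extends to that setting. The graph $G$ in Theorem \ref{ExampleTheorem} is deterministic, so the example is not a mixture of graphs with different behaviour.

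\subsection{Outline of the paper}

Section \ref{GeneralSection} describes how trees and clusters can intersect on an arbitrary graph, and section \ref{InputSection} lists the results on percolation that we use. Theorem \ref{DichotomyTheorem} is proved in section \ref{DichotomySection}. Section \ref{ExampleSection} constructs the graph of Theorem \ref{ExampleTheorem} and deduces the theorem from a list of crossing estimates. These estimates are proved in section \ref{BoundsSection}.

\section{Cluster structure of the free forest}

\subsection{General graphs: clusters and trees}
\label{GeneralSection}

The arguments in this section are deterministic. They rest on one consequence of the definition of $\Ff$:
\begin{equation}
\label{CycleRule}
\parbox{0.8\textwidth}{if a closed walk traverses its edge of largest label exactly once, then that edge is not in $\Ff$.}
\end{equation}
Indeed, the rest of the walk joins the endpoints of that edge using smaller labels.

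Fix $p\in(0,1]$. Let $H_p$ be the bipartite graph whose vertices are the clusters of $G[p]$ and the trees of $\Ff$, in which a cluster is adjacent to a tree if they share a vertex. Part (a) of the next lemma is the usual minimax property of paths in $\Ff$.

\begin{lemma}
\label{IncidenceLemma}
\leavevmode
\begin{itemize}
\item[(a)] If $x$ and $y$ lie in the same cluster of $G[p]$ and in the same tree of $\Ff$, then the path in $\Ff$ from $x$ to $y$ is contained in $G[p]$.
\item[(b)] $H_p$ has no cycles.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Go from $x$ to $y$ along the path in $\Ff$, and return along a path in $G[p]$. If the first path had an edge with label at least $p$, then the largest edge of this closed walk would belong to $\Ff$ and would be traversed once. This contradicts \eqref{CycleRule}.

(b) Suppose that $K_1,T_1,\dots,K_m,T_m$ is a cycle in $H_p$. Here $m\geq2$, the $K_i$ are distinct clusters and the $T_i$ are distinct trees. Taking indices modulo $m$, choose
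\[
x_i\in K_i\cap T_i,\qquad y_i\in T_i\cap K_{i+1}.
\]
Let $P_i$ be the path in $T_i$ from $x_i$ to $y_i$, and let $P_i'$ be a path in $K_{i+1}$ from $y_i$ to $x_{i+1}$. Then $P_1P_1'\cdots P_mP_m'$ is a closed walk.

Since $K_1\neq K_2$, the path $P_1$ has an edge with label at least $p$. The largest edge of the walk therefore lies on none of the $P_i'$, so it lies on some $P_i$ and belongs to $\Ff$. It is traversed only once, because the $P_i$ are self-avoiding and lie in different trees. This again contradicts \eqref{CycleRule}.
\end{proof}

\begin{coro}
\label{CountCorollary}
If $G[p]$ has at least $n$ split clusters, then $\Ff$ has at least $n+1$ trees.
\end{coro}

\begin{proof}
Take $n$ split clusters and, for each of them, two trees that it meets. Suppose that $N$ different trees are chosen in total. The resulting subgraph of $H_p$ has $n+N$ vertices and $2n$ edges. It has no cycles, so $2n\leq n+N-1$.
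\end{proof}

\subsection{Percolation on quasi-transitive graphs}
\label{InputSection}

We use the following known results. None of them assumes unimodularity.

\begin{thm}
\label{InputTheorem}
Let $G$ be quasi-transitive and let $p\in(0,1]$.
\begin{enumerate}
\item \textup{(\cite{NewmanSchulman})} The number of infinite clusters of $G[p]$ is a.s.\ constant, and equals $0$, $1$ or $\infty$.
\item \textup{(\cite{HP,Schonmann})} If $p>p_u$, then $G[p]$ a.s.\ has a unique infinite cluster.
\item \textup{(\cite{HPS}; see \cite[Lemma 3.11]{LPS})} If $p>p_c$, then a.s.\ every invasion tree meets an infinite cluster of $G[p]$.
\item \textup{(\cite{LS,Tang})} If $p<p_u$, then $\inf_{x,y\in V}\tau_p(x,y)=0$.
\end{enumerate}
\end{thm}

Part 4 is the deepest of these inputs. It was proved by Lyons and Schramm for unimodular graphs and by Tang in general.

\section{The dichotomy: proof of Theorem \ref{DichotomyTheorem}}
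\label{DichotomySection}

Throughout this section $G$ is quasi-transitive.

\subsection{A zero--infinity law for split clusters}

\begin{prop}
\label{SplitProp}
Let $0<p<p_u$. Either a.s.\ no cluster of $G[p]$ is split, or a.s.\ infinitely many are split.
\end{prop}

\begin{proof}
Let $A_x$ be the event that the cluster of $x$ in $G[p]$ is split. If the first alternative fails, then $\alpha=\P(A_o)>0$ for some vertex $o$. Let $O$ be the orbit of $o$ under $\Aut(G)$. We construct a sequence in $O$ whose terms eventually lie in different clusters, and show that infinitely many of these clusters are split.

By Harris' inequality,
\begin{equation}
\label{Harris}
\tau_p(x,z)\geq p^{d(x,y)}\tau_p(y,z)\qquad\text{for all $x,y,z$.}
\end{equation}
There is an $r$ such that every vertex is within distance $r$ of $O$. If $x',y'\in O$ are within distance $r$ of $x,y$ respectively, then \eqref{Harris} gives $\tau_p(x',y')\leq p^{-2r}\tau_p(x,y)$. Hence Theorem \ref{InputTheorem}(4), together with an automorphism that sends $x'$ to $o$, gives
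\begin{equation}
\label{OrbitDecay}
\inf_{y\in O}\tau_p(o,y)=0.
\end{equation}
Set $x_1=o$. Given $x_1,\dots,x_{n-1}$, use \eqref{OrbitDecay} to choose $x_n\in O$ so that
\begin{equation}
\label{SparseSequence}
\tau_p(x_i,x_n)\leq p^{-d(o,x_i)}\tau_p(o,x_n)\leq\frac{2^{-n}}{n}\qquad\text{for all $i<n$.}
\end{equation}
By the Borel--Cantelli lemma, a.s.\ for all large $n$ the cluster of $x_n$ contains none of $x_1,\dots,x_{n-1}$. It therefore suffices to show that $A_{x_n}$ a.s.\ occurs for infinitely many $n$.

Since $\tau_p(x,y)\geq p^{d(x,y)}$, \eqref{SparseSequence} also gives $\min_{i<n}d(x_i,x_n)\to\infty$. Fix integers $N,M\geq1$ and $\epsilon\in(0,\alpha/2)$. Choose an event $A'$, determined by the labels in a ball of some finite radius $R$ about $o$, with $\P(A_o\mathbin{\triangle}A')<\epsilon$. Then choose $M$ indices $n\geq N$ for which the balls of radius $R$ about the $x_n$ are disjoint.

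For each chosen $n$, an automorphism sending $o$ to $x_n$ carries $A_o$ to $A_{x_n}$, and carries $A'$ to an event $A'_n$. The $A'_n$ are independent, and each has probability at least $\alpha/2$. So
\begin{equation}
\P\Bigl(\,\bigcap_{n\geq N}A_{x_n}^c\Bigr)\leq(1-\alpha/2)^M+M\epsilon .
\end{equation}
Letting $\epsilon\to0$ and then $M\to\infty$ shows that the left side is $0$ for every $N$.
\end{proof}

\subsection{Proof of Theorem \ref{DichotomyTheorem}}

Suppose first that (i) fails at some $p<p_u$. By Proposition \ref{SplitProp}, $G[p]$ a.s.\ has infinitely many split clusters. By Corollary \ref{CountCorollary}, $\Ff$ a.s.\ has infinitely many trees.

Suppose now that (i) holds. Then a.s.\ there are no split clusters at any rational $p<p_u$. Two vertices in the same cluster of $G[p_u]$ are joined by a finite path with labels less than $p_u$, so they lie in the same cluster of $G[p]$ for some rational $p<p_u$. Consequently
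\begin{equation}
\label{NoSplitAtpu}
\text{a.s.\ every cluster of $G[p_u]$ is contained in a single tree of $\Ff$.}
\end{equation}
If $p_u=1$, then $G[p_u]=G$ a.s. In that case (ii) holds and $\Ff$ is connected.

Assume that $p_u<1$. We claim that each tree of $\Ff$ a.s.\ meets exactly one infinite cluster of $G[p_u]$. This is \cite[Proposition 3.13]{LPS}, and we recall the argument. Each tree contains an invasion tree, which meets an infinite cluster by Theorem \ref{InputTheorem}(3), since $p_u>p_c$. Conversely, let $x$ and $y$ be vertices of one tree that both lie in infinite clusters of $G[p_u]$. By Theorem \ref{InputTheorem}(2), they lie in the same cluster of $G[q]$ for every rational $q\in(p_u,1]$. By Lemma \ref{IncidenceLemma}(a), the path in $\Ff$ between them has all its labels at most $p_u$. A.s.\ no label equals $p_u$, so $x$ and $y$ lie in the same cluster of $G[p_u]$.

The claim and \eqref{NoSplitAtpu} give a bijection between the trees of $\Ff$ and the infinite clusters of $G[p_u]$. By Theorem \ref{InputTheorem}(1), their number is a.s.\ $1$ if (ii) holds, and a.s.\ $\infty$ otherwise. This proves the statements about $\Ff$.

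Finally, fix $p\in(p_c,p_u)$. By Theorem \ref{InputTheorem}(1), $G[p]$ a.s.\ has infinitely many infinite clusters. By (I1), an invasion started in one of them never leaves it. By \eqref{SameTree}, vertices in different infinite clusters therefore lie in different trees of $\Fw$. \qed

\section{Exactly $k$ trees: proof of Theorem \ref{ExampleTheorem}}
\label{ExampleSection}

The graph consists of $k$ layers, each modelled on the canopy tree and joined to the others only at its leaves. Within a layer, the bottlenecks become easier to cross as one moves away from the leaves. An invasion that starts high enough then passes through bottlenecks of decreasing weight, and never descends far enough to change layers. Decorated canopy trees have been used before to build counterexamples for percolation on unimodular random graphs; see \cite{AH,BPT}.

\subsection{Construction of the graph}

Set $a=10^{-5}$ and, for $j\geq1$,
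\begin{equation}
\label{Parameters}
t_j=a\bigl(1-j^{-1/2}\bigr),\qquad q_j=e^{-t_j},\qquad m_j=\bigl\lceil je^{jt_j}\bigr\rceil .
\end{equation}
Then $q_j$ decreases strictly to $q=e^{-a}$. The sequence $m_j$ is nondecreasing, $m_1=1$, and
\begin{equation}
\label{mBounds}
j\leq je^{jt_j}\leq m_j\leq2je^{jt_j},\qquad \frac{m_{j+1}}{m_j}\to e^a<2 .
\end{equation}

A \emph{block of size $m$} is the nearest-neighbour grid on $\{0,\dots,m\}\times\{1,\dots,m\}$, with the vertical edges in columns $0$ and $m$ deleted. The vertex $(0,r)$ is its $r$th \emph{entrance}, and $(m,r)$ is its $r$th \emph{exit}. Each entrance and each exit has exactly one edge in the block. A \emph{crossing} is a path in the block from an entrance to an exit.

The \emph{canopy tree} is the tree whose nodes have levels $j\geq1$, in which every node of level $j$ has one parent of level $j+1$ and, if $j\geq2$, two children of level $j-1$. A \emph{layer} is obtained from it in two steps.
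\begin{itemize}
\item Each node of level $j$ is replaced by a block of size $m_j$.
\item Each edge from a node of level $j$ to its parent is replaced by a \emph{link of level $j$}. This consists of $m_j$ new disjoint paths, each with $j$ edges. The $r$th path joins the $r$th exit of the child block to the $r$th entrance of the parent block.
\end{itemize}

To form $G$, take $k$ layers, numbered $1,\dots,k$. For every node of level $1$ and every $i<k$, add an edge between the entrances of its blocks in layers $i$ and $i+1$. Finally, attach a triangle, with two new vertices, to every exit in layer $1$. These triangles are regarded as part of layer $1$. The graph $G$ is connected, has maximum degree $4$, and has no other triangles.

For a node $v$ of level $j$, let $S_v$ consist of the vertices of its $k$ blocks, of the triangles attached to them, and of the interiors of the $k$ links to its parent. The sets $S_v$ partition $V$. Their sizes
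\[
s_j=|S_v|=km_j(m_j+1)+k(j-1)m_j+2m_j
\]
are $O(j^2e^{2aj})$, so $Z=\sum_j2^{-j}s_j$ is finite. To choose the root $o$, pick a level $j$ with probability $2^{-j}s_j/Z$, and then pick a uniform vertex of $S_v$, where $v$ is a fixed node of level $j$.

Let $G_N$ be the subgraph induced by the sets $S_v$, as $v$ ranges over a node of level $N$ and its descendants. Of these nodes, $2^{N-j}$ have level $j$, and all nodes of a given level are equivalent under automorphisms of $G$. Hence $G_N$, rooted uniformly, converges locally to $(G,o)$. So $(G,o)$ is unimodular.

\subsection{Crossing estimates}

Fix a node $u_1$ of level $1$, and let $u_2,u_3,\dots$ be its successive ancestors. Write $B_j^i$ for the block of $u_j$ in layer $i$.

A \emph{wall} of a block of size $m\geq2$ is a path of $G[q]$ from its bottom row to its top row, within columns $1,\dots,m-1$. By planarity, every crossing meets every wall. When $B_j^i$ has a wall, let $\sigma_j^i$ be the first one in some fixed ordering.

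\begin{prop}
\label{BoundsProp}
Almost surely there is an integer $J\geq3$ such that the following hold for all $j\geq J-1$ and all $i\leq k$.
\begin{itemize}
\item[(a)] $B_j^i$ has a wall.
\item[(b)] $\sigma_j^i$ and $\sigma_{j+1}^i$ lie in the same cluster of $G[q_j]$.
\item[(c)] For every descendant $v$ of $u_{j+1}$ of level $1$, at least one of the $j$ links of layer $i$ between $v$ and $u_{j+1}$ has none of its paths contained in $G[q_j]$.
\item[(d)] The link from $B_j^i$ to $B_{j+1}^i$ has none of its paths contained in $G[q]$.
\end{itemize}
\end{prop}

The proof is postponed to section \ref{BoundsSection}. For the rest of this section we work on the event described in the proposition.

Let $\Lambda_j$ be the union of the sets $S_v$ over the strict descendants $v$ of $u_j$. These sets are finite and increase to $V$. By (d), every cluster of $G[q]$ is finite. It follows from (I2) that
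\begin{equation}
\label{WallInTree}
\text{the cluster of $\sigma_j^i$ in $G[q]$ is finite and is spanned by a subtree of $\Fw$.}
\end{equation}

Let $j\geq J$. A ray from $\Lambda_j$ must reach an exit of one of the blocks $B_j^1,\dots,B_j^k$. On first doing so, it completes a crossing of that block. Therefore
\begin{equation}
\label{RaysMeetWalls}
\text{every ray that starts in $\Lambda_j$ meets $\sigma_j^i$ for some $i$.}
\end{equation}
In the same way, a path within layer $i$ from $\Lambda_j$ to $B_{j+1}^i$ meets $\sigma_j^i$ before it reaches $B_{j+1}^i$.

\subsection{Confinement of the invasion to one layer}

For each $i$, fix a vertex $z_i$ of $\sigma_J^i$.

\begin{lemma}
\label{ConfinementLemma}
The invasion tree $I(z_i)$ is contained in layer $i$.
\end{lemma}

\begin{proof}
The sequence $q_j$ is decreasing, so Proposition \ref{BoundsProp}(b) shows that $\sigma_j^i$ lies in an infinite cluster of $G[q_j]$ for each $j\geq J$. By (I1),
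\begin{equation}
\label{DecreasingLevels}
\text{after the invasion reaches $\sigma_j^i$, it adds only edges of $G[q_j]$.}
\end{equation}

The layers are joined only at blocks of level $1$, so it is enough to show that the invasion never reaches such a block. Suppose that it does, and let $v$ be the node of the first one reached. Let $P$ be the path in $I(z_i)$ from $z_i$ to the first invaded vertex of that block. Then $P$ lies in layer $i$, and its edges are invaded in the order in which they occur along $P$.

Let $h$ be the least index with $h\geq J$ such that $u_h$ is an ancestor of $v$. After its first visit to $B_h^i$, the path $P$ traverses a complete path in each of the $h-1$ links between $u_h$ and $v$. We claim that all these link paths are contained in $G[q_{h-1}]$.

If $h=J$, this follows from \eqref{DecreasingLevels}, since $z_i\in\sigma_J^i$ and $q_J<q_{J-1}$. If $h>J$, then $P$ meets $\sigma_{h-1}^i$ before it reaches $B_h^i$: either $h-1=J$ and $P$ starts on that wall, or $P$ starts in $\Lambda_{h-1}$. The claim again follows from \eqref{DecreasingLevels}.

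The claim contradicts Proposition \ref{BoundsProp}(c) with $j=h-1$.
\end{proof}

\subsection{Proof of Theorem \ref{ExampleTheorem}}

Let $T_i$ be the tree of $\Fw$ that contains $z_i$. By Lemma \ref{ConfinementLemma} and \eqref{SameTree}, the trees $T_1,\dots,T_k$ are distinct.

The infinite tree $I(z_i)$ contains a ray $\gamma_i$ from $z_i$, and this ray lies in layer $i$. By \eqref{RaysMeetWalls} it meets $\sigma_j^i$ for every $j>J$. So \eqref{WallInTree} gives
\begin{equation}
\label{WallsInTi}
\text{every vertex of $\sigma_j^i$ belongs to $T_i$, for all $j\geq J$.}
\end{equation}
Every tree of $\Fw$ contains a ray, and every ray meets one of these walls by \eqref{RaysMeetWalls}. Hence $T_1,\dots,T_k$ are the only trees of $\Fw$.

Next we show that $T_i$ has one end. Otherwise it contains two vertex-disjoint rays. By \eqref{RaysMeetWalls} and \eqref{WallsInTi}, both rays meet $\sigma_j^i$ for all large $j$. Since the clusters of $G[q]$ are finite, we can choose two such walls that lie in different clusters of $G[q]$. By \eqref{WallInTree}, these clusters are spanned by disjoint subtrees of $T_i$. The two rays contain vertex-disjoint paths between these subtrees, which is impossible in a tree.

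The forest $\Ff$ contains $\Fw$, which has $k$ trees, so $\Ff\setminus\Fw$ has at most $k-1$ edges. Let $D$ be the set of their endpoints, and apply \eqref{MTP} to the function
\[
f(G,U,x,y)=
\begin{cases}
1/|D|&\text{if $y\in D$,}\\
0&\text{otherwise.}
\end{cases}
\]
Each vertex sends total mass at most $1$, whereas each vertex of $D$ receives infinite mass. Therefore $\P(o\in D)=0$. The root is independent of the labels, and its law charges every orbit of $\Aut(G)$. So $\P(x\in D)=0$ for every vertex $x$, and $\Ff=\Fw$ a.s. This proves (a).

Since $T_i$ has one end, every ray in $T_i$ eventually coincides with $\gamma_i$. The ray $\gamma_1$ passes through an exit of $B_j^1$ for every $j>J$, and each such exit lies on a triangle. For $i\geq2$, no vertex of $\gamma_i$ lies on a triangle. This proves (b). \qed

\section{Crossing estimates: proof of Proposition \ref{BoundsProp}}
\label{BoundsSection}

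We show that each of (a)--(d) fails with a probability that is summable in $j$. The proposition then follows from the Borel--Cantelli lemma. The layer $i$ plays no role in the estimates, so it is omitted from the notation.

\subsection{Blocks: proof of (a)}

Call a block of size $m\geq2$ \emph{good} if it has a wall and has at least $3m/4$ edge-disjoint crossings in $G[q]$. We use the Peierls argument to show that
\begin{equation}
\label{GoodBlock}
\P(\text{the block is not good})\leq6m2^{-m}.
\end{equation}
Call an edge \emph{closed} if it is not in $G[q]$. Each edge is closed with probability $1-q\leq10^{-5}<12^{-4}$.

If there is no wall, then there is a self-avoiding dual path from left to right across columns $1,\dots,m-1$ that crosses only closed edges. It has some length $L\geq m-1$, and there are at most $m3^L$ candidates of length $L$. The probability of this event is therefore at most
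\begin{equation}
\sum_{L\geq m-1}m3^L(1-q)^L\leq4m2^{-m}.
\end{equation}

Suppose that there are fewer than $3m/4$ edge-disjoint crossings in $G[q]$. By Menger's theorem, some minimal set of edges separating the entrances from the exits contains fewer than $3m/4$ edges of $G[q]$. This set is dual to a self-avoiding path from the top of the block to the bottom. It contains an edge of every row, so it has $L\geq m$ edges, and more than $L/4$ of them are closed. Again there are at most $m3^L$ candidates of length $L$. The probability of this event is at most
\begin{equation}
\sum_{L\geq m}m3^L2^L(1-q)^{L/4}\leq\sum_{L\geq m}m2^{-L}=2m2^{-m}.
\end{equation}

This proves \eqref{GoodBlock}. Since $m_j\geq j$, the bound is summable along $m=m_j$, which gives (a).

\subsection{Ascending a link: proof of (b)}

Call an entrance or exit \emph{useful} if it is an endpoint of a crossing of its block in $G[q]$. A useful vertex is joined in $G[q]$ to every wall of the block. Edge-disjoint crossings have different entrances and different exits. So in a good block, at most a quarter of the entrances and at most a quarter of the exits fail to be useful.

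By \eqref{mBounds}, we may take $j$ so large that $m_{j+1}\leq2m_j$. Condition on the labels in $B_j$ and $B_{j+1}$, and suppose that both blocks are good. Among the paths of the link between them, at least
\[
m_j-\frac{m_j}{4}-\frac{m_{j+1}}{4}\geq\frac{m_j}{4}
\]
have both endpoints useful. Each of these paths is contained in $G[q_j]$ with probability $e^{-jt_j}$, independently. If one of them is, then (b) holds, because $q<q_j$. The conditional probability that (b) fails is thus at most
\begin{equation}
\exp\bigl(-\tfrac14m_je^{-jt_j}\bigr)\leq e^{-j/4}.
\end{equation}
Together with \eqref{GoodBlock}, this gives a summable bound.

\subsection{Blocked links: proof of (c) and (d)}

By \eqref{mBounds}, the probability that a given link of level $r$ has one of its paths contained in $G[e^{-t}]$ is at most
\begin{equation}
\label{LinkBound}
m_re^{-rt}\leq2re^{-r(t-t_r)}.
\end{equation}
For $r=j$ and $t=a$, the right side equals $2je^{-a\sqrt j}$. This is summable, which proves (d).

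For (c), take $t=t_j$ and $j/4\leq r\leq j/2$. Then
\[
r(t_j-t_r)=ar\bigl(r^{-1/2}-j^{-1/2}\bigr)\geq\frac{a(\sqrt2-1)\sqrt j}{4}\geq\frac{a\sqrt j}{10},
\]
so the right side of \eqref{LinkBound} is at most $je^{-a\sqrt j/10}$. For large $j$ this is less than $1$, and there are at least $j/5$ such values of $r$. Different links have independent labels, and $u_{j+1}$ has $2^j$ descendants of level $1$. Hence, for large $j$, the probability that (c) fails is at most
\begin{equation}
2^j\bigl(je^{-a\sqrt j/10}\bigr)^{j/5}.
\end{equation}
This is summable, which completes the proof. \qed

\end{document}
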